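\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Q}{{\mathcal Q}}

\begin{document}

\title{A short proof of Price's law on nonstationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Metcalfe, Tataru and Tohaneanu proved that local energy bounds imply
  the pointwise decay rate $t^{-1}\la t-r\ra^{-2}$ for linear waves on
  a class of time dependent asymptotically flat backgrounds. In this
  article we give a short, self-contained proof of their theorem,
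  including the gradient bound and the inhomogeneous term. The main
  tool is a gradient estimate for the flat d'Alembertian, obtained
  from Taylor's formula along a hyperbola. It lets us treat the whole
  short range part of the operator as a divergence, and the argument
  becomes an induction on a single decay exponent.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the late time behavior of linear waves
on asymptotically flat space-times. For the Schwarzschild metric,
Price~\cite{Price} predicted that waves decay like $t^{-3}$ on compact
sets. This was proved by Donninger-Schlag-Soffer~\cite{DSS} and, for
general stationary backgrounds with local energy decay, by
Tataru~\cite{Tat}. The stationarity assumption was then removed by
Metcalfe-Tataru-Tohaneanu~\cite{MTT}.

Our purpose is to give a simpler proof of the main theorem of
\cite{MTT}. Besides the hypotheses of that theorem, it uses only
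textbook facts: the Sobolev and Hardy inequalities, finite speed of
propagation, and the explicit solution of the flat wave equation in
$\R^{1+3}$. We first recall the setting of \cite{MTT}.

\subsection{Notations and the class of metrics}
We write $x = r\omega$ with $\omega \in \S^2$, and
$\la r \ra = (1+r^2)^{1/2}$. The symbols $\nabla$ and $\partial$ refer
to space-time derivatives, Greek indices run from $0$ to $3$, and
$\Box = -\partial_t^2 + \Delta$. Let $Z$ stand for any of the vector
fields
\[
\partial_\alpha, \qquad \Omega = x_i \partial_j - x_j \partial_i, \qquad
S = t\partial_t + r \partial_r ,
\]
and let $u_{\leq k}$ be the family of functions obtained by applying
at most $k$ of them to $u$. The spherical Laplacian is
$\Delta_\omega = \sum \Omega^2$. A function $a$ belongs to $S^Z(r^j)$
if $|a_{\leq k}| \lesssim_k \la r \ra^j$ for all $k$, and to
$S^Z_{rad}(r^j)$ if it is also spherically symmetric.

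The background is a smooth Lorentzian metric $g$, defined either on
$\R^+ \times \R^3$ (Case A) or on $\R^+ \times \{ r \geq R_0\}$
(Case B), subject to the following conditions:

(i) Each slice $t = const$ is space-like.

(ii) $g$ is the sum of the Minkowski metric, a stationary spherically
symmetric part with $S^Z_{rad}(r^{-1})$ coefficients, and a part with
$S^Z(r^{-2})$ coefficients.

(iii) In Case B, the boundary $r = R_0$ is space-like and outgoing, so
that no boundary condition is imposed there.

\subsection{Normalized coordinates}
The theorem of \cite{MTT} is formulated in the normalized coordinates
of \cite{Tat}, which are of Regge-Wheeler type near infinity. In these
coordinates the wave equation for $g$, with a potential of order
$r^{-3}$, is written as
\begin{equation}\label{eq}
Pu = f, \qquad P = \Box + Q, \qquad
Q = g^\omega \Delta_\omega + \partial_\alpha h^{\alpha\beta} \partial_\beta + V,
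\end{equation}
where
\[
g^\omega \in S^Z_{rad}(r^{-3}), \qquad h^{\alpha\beta} \in S^Z(r^{-2}),
\qquad V \in S^Z(r^{-3}).
\]
As in \cite{MTT}, all hypotheses and conclusions refer to this form of
the equation.

\subsection{Local energy decay}
For dyadic $R \geq 1$ let $A_R = \{R \leq \la r \ra < 2R\}$. On a time
interval $I$, which is the whole time axis unless indicated, we set
\[
\|u\|_{LE} = \sup_R R^{-\frac12} \|u\|_{L^2(I \times A_R)}, \qquad
\|f\|_{LE^*} = \sum_R R^{\frac12} \|f\|_{L^2(I \times A_R)},
\]
and $\|u\|_{LE^1} = \|\nabla u\|_{LE} + \|\la r \ra^{-1} u\|_{LE}$. To
allow for trapping, one fixes a cutoff $\chi \in C_0^\infty(\R^3)$ and
also uses
\[
\begin{split}
\|u\|_{LE^1_w} &= \|(1-\chi)\nabla u\|_{LE} + \|\la r \ra^{-1} u\|_{LE}, \\
\|f\|_{LE^*_w} &= \|\chi f\|_{L^2H^1} + \|(1-\chi) f\|_{LE^*}.
\end{split}
\]
A second superscript $k$ means that the norm is summed over all
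space-time derivatives of order at most $k$. For $LE$ this is written
$LE^{0,k}$.

\begin{definition}
The stationary local energy bounds hold for \eqref{eq} if, for every
$k \geq 0$ and uniformly in $0 \leq t_0 < t_1$,
\begin{equation}\label{sle}
\|u\|_{LE^{1,k}[t_0,t_1]} \lesssim_k \sum_{i=0,1} \|\nabla u(t_i)\|_{H^k}
+ \|Pu\|_{LE^{*,k}[t_0,t_1]} + \|\partial_t u\|_{LE^{0,k}[t_0,t_1]}.
\end{equation}
\end{definition}

\begin{definition}
The weak local energy bounds hold for \eqref{eq} if, for every
$k \geq 0$ and uniformly in $t_0 \geq 0$,
\begin{equation}\label{wle}
\|u\|_{LE^{1,k}_w[t_0,\infty)} \lesssim_k \|\nabla u(t_0)\|_{H^k}
+ \|Pu\|_{LE^{*,k}_w[t_0,\infty)}.
\end{equation}
\end{definition}

\subsection{The main result}

\begin{theorem}\label{main}
In Case A or Case B, suppose that \eqref{sle} holds. Fix $R_1 > 0$ and
let $C = \{t \geq r - R_1\}$. For every $k \geq 0$ there is an $m$
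with the following properties.

a) Every solution of $Pu = f$ which is supported in $C$ satisfies
\begin{equation}\label{price}
|u_{\leq k}| \lesssim \frac{\kappa}{\la t \ra \la t-r \ra^2}, \qquad
|\nabla u_{\leq k}| \lesssim \frac{\kappa}{\la r \ra \la t-r \ra^3},
\end{equation}
where
\begin{equation}\label{kappa}
\kappa = \|u_{\leq m}\|_{LE^1} + \|t^{\frac52} f_{\leq m}\|_{LE^*}
+ \|r t^{\frac52} \nabla f_{\leq m}\|_{LE^*}.
\end{equation}

b) Suppose that \eqref{wle} holds as well. Then every forward solution
whose Cauchy data and source are supported in $C$ satisfies
\eqref{price} with
\begin{equation}\label{kappab}
\kappa = \|\nabla u(0)\|_{H^m} + \|t^{\frac52} f_{\leq m}\|_{LE^*}
+ \|r t^{\frac52} \nabla f_{\leq m}\|_{LE^*}.
\end{equation}
\end{theorem}

The case $k = 0$ is the main theorem of \cite{MTT}. That paper also
gives a version with a slightly smaller norm of $f$. In
Section~\ref{ss:source} we recover this version, and we show that the
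term with $\nabla f$ can be omitted. We do not revisit the
verification of \eqref{sle} and \eqref{wle} for perturbations of Kerr,
which is a separate part of \cite{MTT}.

The proof in \cite{MTT} alternates between two steps. For large $r$ it
uses the positivity of the flat fundamental solution, in the manner of
John~\cite{John}. For small $r$ it uses \eqref{sle}, together with
Klainerman's vector fields~\cite{Kl}. These steps rest on a second,
weighted form of \eqref{sle}, proved with a Morawetz multiplier, and
on $L^2$ bounds for first and second derivatives in a double dyadic
decomposition of the cone. Four successive decay estimates are then
proved. The last two need a separate lemma near the cone, in which the
equation is commuted with the Lorentz boosts.

Looi~\cite{Looi} extended this method to coefficients with general
decay rates. Nonlinear versions are due to Tohaneanu~\cite{Toh},
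Looi~\cite{Looi2}, Looi-Tohaneanu~\cite{LooiT} and
Lindblad-Tohaneanu~\cite{LT}. Finer information, namely the leading
term of the tail, was obtained by
Angelopoulos-Aretakis-Gajic~\cite{AAG} and Hintz~\cite{H} on
stationary backgrounds, and by Luk-Oh~\cite{LO} and
Gajic-Kehrberger~\cite{GK} on dynamical ones. A microlocal theory for
nonstationary backgrounds is developed by Hintz~\cite{H1,H2}. The
works on tails and the microlocal theory have different hypotheses and
are much longer.

We keep the two step scheme of \cite{MTT}, and the commutation
argument in Section~\ref{s:vf} is essentially theirs. Our starting
bound, Lemma~\ref{l:sob}, is the one used in \cite{Looi,LT}. The
simplification comes from three changes.

First, the gradient estimate (Lemma~\ref{l:grad}) is proved pointwise,
by Taylor's formula in one variable. An estimate of the same form
appears in \cite{LT}, where it is deduced from localized $L^2$ bounds,
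Sobolev embeddings and the inequality of
Klainerman-Sideris~\cite{KS}. Our proof uses only the classical
expression of $\Box$ in hyperbolic polar coordinates. For another use
of the decomposition of $\Box$ along $S$, see
Klainerman-Wang~\cite{KW}.

Second, we apply this estimate not only to $u$ but also to
$\Box^{-1}(h^{\alpha\beta}\partial_\beta u)$. The idea of moving a
derivative past $\Box^{-1}$ is from \cite{MTT}. There it is used for
$\partial_t$ near the cone, and the boosts require a weighted
derivative bound on the source. Lemma~\ref{l:grad} requires no such
bound and applies everywhere. As a result there is no splitting near
the cone, and the induction hypothesis involves only the size of
$u_{\leq k}$.

Third, we apply \eqref{sle} only to compactly supported functions, and
we bound the errors pointwise. This removes the boundary terms in time
and the Morawetz multiplier.

\section{Vector fields and local energy decay}\label{s:vf}

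In this section we add $\Omega$ and $S$ to the local energy bounds,
and we reduce part (b) of the theorem to part (a). We argue throughout
with smooth functions. Only finitely many derivatives are ever taken,
so the same steps apply whenever $\kappa$ is finite for a large $m$.

\subsection{The commuted estimates}

\begin{lemma}\label{l:vf}
For each $k$ there is an $n$ with the following properties.

a) If \eqref{sle} holds and $w$ has compact support in $\{t > 0\}$
(which may meet the boundary $r = R_0$), then
\begin{equation}\label{vfa}
\|w_{\leq k}\|_{LE^1} \lesssim \|(Pw)_{\leq n}\|_{LE^*} + \|\partial_t w_{\leq n}\|_{LE}.
\end{equation}

b) If \eqref{wle} holds and $w$ is supported in a cone
$\{t \geq r - c\}$, then
\begin{equation}\label{vfb}
\|w_{\leq k}\|_{LE^1} \lesssim \|(Pw)_{\leq n}\|_{LE^*} + \|\nabla w_{\leq n}(0)\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E(w) = \|\partial_t w\|_{LE}$ in case (a), and
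$E(w) = \|\nabla w(0)\|_{L^2}$ in case (b). By \eqref{sle}, or by
\eqref{wle} with $k+1$ derivatives, we have for all $k$
\begin{equation}\label{base}
\|w\|_{LE^{1,k}} \lesssim \|Pw\|_{LE^{*,k+2}} + E(w_{\leq k+1}).
\end{equation}

Let $\Q$ be the class of operators
$a^{\alpha\beta}\partial_\alpha\partial_\beta + a^\alpha \partial_\alpha + a$
with $a^{\alpha\beta}, a^\alpha \in S^Z(r^{-2})$ and
$a \in S^Z(r^{-3})$. It is stable under commutation with $Z$. Since
$\sum_R R^{-1} < \infty$, its elements map $LE^{1,k+1}$ into
$LE^{*,k}$.

Let $Y$ be a product of rotations and scalings. Define its weight by
counting each rotation once and each scaling twice, and let $\tilde Y$
be the same product with $S+2$ in place of $S$. We claim that
\begin{equation}\label{comm}
PY = \tilde Y P + \sum_{Y'} B_{Y'} Y', \qquad B_{Y'} \in \Q,
\end{equation}
where the products $Y'$ have smaller weight than $Y$. For $Y = \Omega$
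this holds because $\Omega$ commutes with
$\Box + g^\omega \Delta_\omega$. For $Y = S$ we have
$\Box S = (S+2) \Box$, and the only error not already in $\Q$ is
$-(Sg^\omega + 2g^\omega)\sum \Omega^2$. This has the required form,
since $a\Omega \in \Q$ for $a \in S^Z(r^{-3})$. The general case
follows by induction on the number of factors.

If $Y$ has weight $j$, then \eqref{base} for $Yw$ and \eqref{comm}
give
\[
\|Yw\|_{LE^{1,k}} \lesssim \|(Pw)_{\leq k+j+2}\|_{LE^*} + E(w_{\leq k+j+1})
+ \sum_{Y'} \|Y'w\|_{LE^{1,k+3}}.
\]
We now induct on $j$, for all $k$ at once. This proves the lemma,
because any product of the fields $Z$ is a linear combination of
operators $\partial^\gamma Y$.
\end{proof}

\subsection{Reduction to solutions supported in a cone}\label{ss:red}
After increasing $m$, we may replace the weights $t$ and $r$ in
\eqref{kappa} and \eqref{kappab} by $\la t \ra$ and $\la r \ra$. For
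$t$, apply Hardy's inequality
$\|\phi\|_{L^2(\R^+)} \lesssim \|t^3 \partial_t^3 \phi\|_{L^2(\R^+)}$
to $f_{\leq m}$ truncated to $t \leq 2$. For $r$, note that
$\nabla f_{\leq m}$ is part of $f_{\leq m+1}$.

Now let $u$ be as in part (b). For $r^2 \geq A$, the principal part of
$P$ evaluated on $d(t - r - A/r)$ is
\[
-1 + (1 - A r^{-2})^2 + O(r^{-2}),
\]
which is negative if $A$ is large. Thus the level sets of $t-r-A/r$
are space-like there. By finite speed of propagation, $u$ vanishes for
$r \geq t + c$ when $c$ is large.

Hence \eqref{vfb} applies to $u$. At $t = 0$ the data are supported in
$\{r \leq R_1\}$, and by (i) we can solve the equation for
$\partial_t^2 u$. With the trace theorem for $f$ and Poincar\'e's
inequality for $u(0)$, this gives
\[
\|\nabla u_{\leq n}(0)\|_{L^2} \lesssim \|\nabla u(0)\|_{H^n} + \|f_{\leq n}\|_{LE^*}.
\]
So \eqref{kappa} is bounded by \eqref{kappab} with a larger $m$, and
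(b) follows from (a) with $c$ in place of $R_1$.

\section{The pointwise decay}

It remains to prove part (a). We translate time so that the initial
slice is $t = t_0 := R_1 + 1$. This changes $S$ by a constant multiple
of $\partial_t$, which affects neither the classes $S^Z$ nor
Lemma~\ref{l:vf}. Now $u$ and $f$ are supported where
\[
q := t - r \geq 1 .
\]

Let $\kappa_m$ be the quantity \eqref{kappa}, with $\la r \ra$ in
place of $r$. By a \emph{weight} we mean a product $W$ of real powers
of $t$, $\la r \ra$ and $q$. For a function $v$ constructed from $u$
we write
\[
v \in \OO(W)
\]
if $v$ is supported in $\{q \geq 1\}$ and for every $k$ there is an
$m$ such that $|v_{\leq k}| \lesssim \kappa_m W$. Here $m$ and the
implicit constant do not depend on $u$. The fields $Z$ preserve
$\OO(W)$, and multiplication by $S^Z(r^j)$ maps it into
$\OO(\la r \ra^j W)$. In proofs we write $\kappa$ for $\kappa_m$,
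where $m$ may increase from line to line.

Our plan is to show that, for every $b \leq 2$,
\begin{equation}\label{plan}
u \in \OO(t^{-1} q^{\frac12 - b}) \ \Longrightarrow \
u \in \OO(\la r \ra^{-1} q^{-b}) \ \Longrightarrow \
u \in \OO(t^{-1} q^{-b}).
\end{equation}
The first implication uses only the flat wave equation, and the second
uses \eqref{sle}.

\subsection{A Sobolev embedding and the initial bound}

\begin{lemma}\label{l:sob}
If $w$ is supported in $\{q \geq 1\}$, then
$|w| \lesssim t^{-1} q^{\frac12} \|w_{\leq 4}\|_{LE^1}$.
\end{lemma}

\begin{proof}
The embedding $H^2 \subset L^\infty$ on $[1,2] \times \S^2$ gives
\begin{equation}\label{sob}
|w(t,\rho\omega)|^2 \lesssim \int_1^2 \int_{\S^2}
|w_{\leq 2}(\lambda t, \lambda\rho\theta)|^2 \, d\theta \, d\lambda .
\end{equation}
Integrating in $\rho$ and changing variables, we obtain
\begin{equation}\label{trace}
\int_{\rho_0}^{\rho_1} \sup_\omega |w(t,\rho\omega)|^2 \rho^2 \, d\rho
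\lesssim t^{-1} \|w_{\leq 2}\|^2_{L^2([t,2t] \times \{\rho_0 \leq |x| \leq 2\rho_1\})}.
\end{equation}
For $r \leq 1$ we have $q \approx t$ on the support of $w$. There the
lemma follows from \eqref{trace} for $\partial_x^{\leq 2} w$ and the
embedding $H^2 \subset L^\infty$ on the part of the slice where
$|x| \leq 2$. For $r \geq 1$ we use
\[
|w(t,r\omega)|^2 \lesssim \min(r,q) \int_r^{2r}
\bigl(|\nabla w|^2 + r^{-2}|w|^2\bigr)(t,\rho\omega) \, d\rho .
\]
When $q \geq r$ this is the Sobolev inequality on $[r,2r]$. When
$q \leq r$ it follows by integrating from $\rho = t$, where $w$
vanishes. By \eqref{trace} the integral is
$\lesssim (tr)^{-1}\|w_{\leq 2}\|_{LE^1}^2$, and
$\min(r,q) \leq 2rq/t$.
\end{proof}

We apply the lemma to $u_{\leq k}$ and to
$t^{\frac52} \la r \ra^2 f_{\leq k}$. Since
$\|\la r \ra F\|_{LE} \lesssim \|F\|_{LE^*}$ for any $F$, the right
hand side is controlled by $\kappa_{k+4}$ in both cases. Therefore
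\begin{equation}\label{start}
u \in \OO(t^{-1} q^{\frac12}), \qquad f \in \OO(t^{-3} \la r \ra^{-2}).
\end{equation}

\subsection{The gradient bound}

\begin{lemma}\label{l:grad}
Let $W$ be a weight. If $v \in \OO(W)$ and
$\Box v \in \OO(\la r \ra^{-2} W)$, then
\[
\nabla v \in \OO\Bigl(\frac{t}{\la r \ra q} W\Bigr).
\]
\end{lemma}

\begin{proof}
Since $[\Box, Z]$ is $0$ or $2\Box$, the hypotheses pass to $Zv$.
Also, $[Z,\partial]$ is a linear combination of translations. So it
suffices to bound $\nabla v$ itself. We may assume that $r \geq 1$,
because $t/q \geq 1$.

Fix $\omega$, and let $\psi = rv$ and $K = r\partial_t + t\partial_r$.
From $K^2 - S^2 = (t^2 - r^2)(\partial_r^2 - \partial_t^2)$ we get
\begin{equation}\label{key}
K^2 \psi = S^2 \psi + (t^2 - r^2)\bigl(r \Box v - r^{-1} \Delta_\omega v\bigr).
\end{equation}
Hence $|\psi| \lesssim \kappa rW$ and
$|K^2\psi| \lesssim \kappa t^2 r^{-1} W$.

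Starting at $(t,r)$, we follow the integral curve of $K$,
\[
\gamma(\sigma) = (t \cosh\sigma + r \sinh\sigma, \ r\cosh\sigma + t\sinh\sigma),
\qquad 0 \leq \sigma \leq \epsilon := r/t .
\]
Along this arc $t$ and $r$ increase, by at most a factor of $e$, and
$q$ is multiplied by $e^{-\sigma}$. So the arc stays in the domain,
and all weights keep their size on it. By Taylor's formula,
\begin{equation}\label{taylor}
|K\psi(t,r)| \leq \frac{2}{\epsilon} \sup_\gamma |\psi|
+ \int_0^\epsilon |K^2\psi(\gamma(\sigma))| \, d\sigma \lesssim \kappa t W .
\end{equation}
As $K\psi = rKv + tv$, it follows that
$|Kv| \lesssim \kappa t r^{-1} W$. Finally, the identities
\[
(t^2 - r^2)\partial_t = tS - rK, \qquad (t^2 - r^2)\partial_r = tK - rS
\]
show that
$|\nabla v| \lesssim q^{-1}(|Sv| + |Kv|) + r^{-1}|\Omega v|$, which
gives the bound.
\end{proof}

If $u \in \OO(W)$ then $Qu \in \OO(\la r \ra^{-2} W)$. Since
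$\Box u = f - Qu$, the lemma and \eqref{start} yield the following.

\begin{corollary}\label{c:grad}
Let $W$ be a weight with $W \gtrsim t^{-3}$ on $\{q \geq 1\}$. If
$u \in \OO(W)$, then $\nabla u \in \OO(t \la r \ra^{-1} q^{-1} W)$.
\end{corollary}

\subsection{The one dimensional reduction}
Let $F$ be a smooth function on $\R^{1+3}$ supported in
$\{q \geq 1\}$, and let $\Box^{-1}F$ be the forward solution of
$\Box v = F$. It is also supported in $\{q \geq 1\}$. The fundamental
solution has a fixed sign, so we can compare $F$ with its radial
majorant and use d'Alembert's formula. This gives the classical bound
\begin{equation}\label{1d}
r |\Box^{-1} F(t,x)| \leq \frac14 \int_1^q \int_q^{t+r}
\rho \, \sup_\omega |F(s,\rho\omega)| \, d\xi \, d\eta,
\qquad \xi = s + \rho, \quad \eta = s - \rho .
\end{equation}
In the region of integration we have $\xi/2 \leq s \leq \xi$ and
$\la \rho \ra \approx 1 + \xi - \eta$.

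\begin{lemma}\label{l:flat}
Let $b \leq 2$ and $W = t^{-1} q^{\frac12 - b}$. Let
$F \in \OO(\la r \ra^{-3} W)$ and $G \in \OO(\la r \ra^{-2} W)$ be
smooth on $\R^{1+3}$. Then, in the region $r \geq 1$,
\[
\Box^{-1} F, \ \nabla \Box^{-1} G \in \OO(\la r \ra^{-1} q^{-b}).
\]
\end{lemma}

\begin{proof}
Translations and rotations commute with $\Box^{-1}$, and
$S\Box^{-1} = \Box^{-1}(S+2)$. So the bounds below persist when vector
fields are applied. Both of them involve the integral
\[
J = \int_1^q \frac{\eta^{\frac12 - b}}{1 + q - \eta} \, d\eta
\leq q^{2-b} \int_1^q \frac{\eta^{-\frac32}}{1 + q - \eta} \, d\eta
\lesssim q^{1-b},
\]
where the last step follows by splitting at $\eta = q/2$. For $F$, the
bound \eqref{1d} gives
\[
r|\Box^{-1}F| \lesssim \kappa \int_1^q \int_q^\infty
\frac{\eta^{\frac12 - b}}{\xi (1 + \xi - \eta)^2} \, d\xi \, d\eta
\leq \kappa \frac{J}{q} \lesssim \kappa q^{-b}.
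\]
For $G$, we note that $(1 + \xi - \eta)/\xi$ is nondecreasing in $\xi$
when $\eta \geq 1$. Therefore
\[
r|\Box^{-1}G| \lesssim \kappa \int_1^q \int_q^{t+r}
\frac{\eta^{\frac12 - b}}{\xi (1 + \xi - \eta)} \, d\xi \, d\eta
\leq \kappa J \int_q^{t+r} \frac{q}{\xi^2} \, d\xi = \kappa J \frac{2r}{t+r}.
\]
Thus $v = \Box^{-1}G \in \OO(t^{-1}q^{1-b})$, while
$\Box v = G \in \OO(\la r \ra^{-2} t^{-1} q^{1-b})$ because $q \geq 1$
on its support. Lemma~\ref{l:grad} now gives
$\nabla v \in \OO(\la r \ra^{-1} q^{-b})$.
\end{proof}

\subsection{Improved bounds for large $r$}
We can now prove the first implication in \eqref{plan}.

\begin{proposition}\label{p:out}
If $b \leq 2$ and $u \in \OO(t^{-1} q^{\frac12 - b})$, then
$u \in \OO(\la r \ra^{-1} q^{-b})$.
\end{proposition}

\begin{proof}
For bounded $r$ the conclusion is weaker than the hypothesis. Let
$\zeta(r)$ be a smooth cutoff which equals $1$ for large $r$ and
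vanishes for $r \leq t_0$, and also for $r \leq 2R_0$ in Case B. Then
$\zeta u$ vanishes near the initial slice and near the boundary, so it
extends by zero to a smooth function on $\R^{1+3}$. It solves
\[
\Box(\zeta u) = \zeta f + F + \partial_\alpha G^\alpha,
\]
where
\[
G^\alpha = -\zeta h^{\alpha\beta}\partial_\beta u, \qquad
F = [\Box,\zeta]u + (\partial_\alpha \zeta) h^{\alpha\beta}\partial_\beta u
- \zeta(g^\omega \Delta_\omega + V)u .
\]
Hence
$\zeta u = \Box^{-1}(\zeta f) + \Box^{-1}F + \partial_\alpha \Box^{-1}G^\alpha$.
Lemma~\ref{l:flat} applies to the last two terms. For the first we use
\eqref{1d}, in which $s \geq q/2$, followed by the Sobolev embedding
on $\S^2$ and Cauchy-Schwarz in each $A_R$:
\begin{equation}\label{source}
r|\Box^{-1}(\zeta f)| \lesssim \sum_R \Bigl(R \int_{q/2}^\infty s^{-5} ds\Bigr)^{\frac12}
\|t^{\frac52} f_{\leq 2}\|_{L^2([t_0,\infty) \times A_R)}
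\lesssim \kappa q^{-2} \leq \kappa q^{-b}.
\end{equation}
The same bound holds after applying vector fields.
\end{proof}

\subsection{Improved bounds for small $r$}
Next we prove the second implication in \eqref{plan}.

\begin{proposition}\label{p:in}
If $b \leq 2$ and $u \in \OO(\la r \ra^{-1} q^{-b})$, then
$u \in \OO(t^{-1} q^{-b})$.
\end{proposition}

\begin{proof}
The two weights are comparable when $r \geq t/2$ or $t \leq 2t_0$. So
it suffices to estimate $u_{\leq k}$ at a time $T \geq 2t_0$, for
$r \leq T/2$. All bounds below are uniform in $T$. Let
\[
w = \varphi u, \qquad \varphi = \varphi_1(t/T)\varphi_2(r/T),
\]
where $\varphi_1$ is a smooth cutoff supported in
$[\frac78,\frac98]$ and equal to $1$ near $1$, and $\varphi_2$ is a
smooth cutoff supported in $[0,\frac34]$ and equal to $1$ on
$[0,\frac58]$.

On the support of $\varphi$ we have $q \approx t \approx T$. There the
hypothesis, Corollary~\ref{c:grad} and the identity
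$t\partial_t = S - x \cdot \nabla_x$ give, in turn,
\[
u \in \OO(T^{-b} \la r \ra^{-1}), \qquad
\nabla u \in \OO(T^{-b} \la r \ra^{-2}), \qquad
\partial_t u \in \OO(T^{-1-b} \la r \ra^{-1}).
\]
We have $Pw = \varphi f + [\Box,\varphi]u + [Q,\varphi]u$. Each
derivative of $\varphi$ gains a factor $T^{-1}$, the function
$\nabla_x \varphi$ is supported where $r \approx T$, and $\varphi$
commutes with $\Delta_\omega$. Consequently
\[
\begin{aligned}
\partial_t w &= \varphi \, \partial_t u + (\partial_t \varphi) u
&&\in \OO(T^{-1-b} \la r \ra^{-1}), \\
[\Box,\varphi]u &= -2\partial_t\varphi \, \partial_t u
+ 2\nabla_x\varphi \cdot \nabla_x u + (\Box\varphi) u
&&\in \OO(T^{-2-b} \la r \ra^{-1}), \\
[Q,\varphi]u &= \partial_\alpha(h^{\alpha\beta} u \, \partial_\beta\varphi)
+ h^{\alpha\beta} \partial_\alpha\varphi \, \partial_\beta u
&&\in \OO(T^{-1-b} \la r \ra^{-3}).
\end{aligned}
\]
The support of $\varphi$ meets $\R \times A_R$ only if $R \lesssim T$,
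and then in a set of measure $O(TR^3)$. So for every $n$,
\[
\begin{split}
\|\partial_t w_{\leq n}\|_{LE} &\lesssim \kappa T^{-\frac12-b}, \\
\|(Pw)_{\leq n}\|_{LE^*} &\lesssim \kappa T^{-\frac52}
+ \kappa T^{\frac12} \sum_{R \lesssim T} \bigl(T^{-2-b} R + T^{-1-b} R^{-1}\bigr)
\lesssim \kappa T^{-\frac12-b}.
\end{split}
\]
By \eqref{vfa} we obtain
$\|w_{\leq k+4}\|_{LE^1} \lesssim \kappa T^{-\frac12-b}$.
Lemma~\ref{l:sob} then gives $|w_{\leq k}| \lesssim \kappa T^{-1-b}$.
This is the desired bound, since $w = u$ near $\{t = T,\ r \leq T/2\}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{start}, the first statement in \eqref{plan} holds with
$b = 0$. We apply Propositions~\ref{p:out} and \ref{p:in} successively
with $b = 0, \frac12, 1, \frac32, 2$, and obtain
$u \in \OO(t^{-1}q^{-2})$. Corollary~\ref{c:grad} then gives
$\nabla u \in \OO(\la r \ra^{-1} q^{-3})$. Undoing the time
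translation, we arrive at \eqref{price}. This proves part (a), and
part (b) was reduced to it in Section~\ref{ss:red}.
\end{proof}

\subsection{Two refinements}\label{ss:source}
Part (b) does not require \eqref{sle}. Indeed, the function $w$ in
Proposition~\ref{p:in} has zero Cauchy data, so \eqref{vfb} can be
used there in place of \eqref{vfa}. That weak local energy decay
suffices was already shown by Looi~\cite{Looi}.

The assumption on the source can also be weakened. For dyadic
$T,R,U \geq 1$, let $C_T^{R,U}$ be the set where $\la t \ra \approx T$,
$\la r \ra \approx R$ and $\la t-r \ra \approx U$, and put
\[
N_m(f) = \sup_T \, T^2 \sum_{R,U} (RU)^{\frac12} \|f_{\leq m}\|_{L^2(C_T^{R,U})}
\lesssim \|\la t \ra^{\frac52} f_{\leq m}\|_{LE^*}.
\]
The sharper version of the theorem in \cite{MTT} uses this norm
together with a similar one for $\nabla f$.

\begin{proposition}
Theorem~\ref{main} remains true if the two terms containing $f$ in
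\eqref{kappa} and in \eqref{kappab} are replaced by $N_m(f)$.
\end{proposition}

\begin{proof}
We check each place where $f$ was used. Section~\ref{ss:red} and
Proposition~\ref{p:in} need
$\|f_{\leq n}\|_{LE^*} \lesssim N_n(f)$ and
$\|(\varphi f)_{\leq n}\|_{LE^*} \lesssim T^{-\frac52} N_n(f)$. The
first follows by summing in $T$. The second holds because
$U \approx T$ on the support of $\varphi$.

In \eqref{source} we apply Cauchy-Schwarz in each $C_T^{R,U}$, whose
projection to the $(t,r)$ plane has area $O(RU)$. The result is
$\sum_{T \gtrsim q} T^{-2} N_2(f) \lesssim q^{-2} N_2(f)$.

Finally, the pointwise bound for $f$ in \eqref{start} was used only in
Corollary~\ref{c:grad}, to control the contribution of $f$ to the
integral in \eqref{taylor}. Let $\Gamma$ be the set swept out by
rotating the arc $\gamma$ and dilating it by $\lambda \in [1,2]$. Its
volume element is comparable to
$tqr^2 \, d\lambda \, d\sigma \, d\theta$, and it meets only those
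$C_T^{R,U}$ with $T \approx t$, $R \approx r$ and $U \approx q$. By
Cauchy-Schwarz and \eqref{sob}, the contribution in question is
bounded by
\[
tqr \int_0^\epsilon |f(\gamma(\sigma))| \, d\sigma
\lesssim (qr)^{\frac12} \|f_{\leq 2}\|_{L^2(\Gamma)}
\lesssim t^{-2} N_2(f) \lesssim tW N_2(f),
\]
as \eqref{taylor} requires. The same applies to $f_{\leq k}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAG} Y.~Angelopoulos, S.~Aretakis and D.~Gajic.
Late-time asymptotics for the wave equation on spherically symmetric,
stationary spacetimes. \emph{Adv. Math.} 323 (2018), 529--621.

\bibitem{DSS} R.~Donninger, W.~Schlag and A.~Soffer.
On pointwise decay of linear waves on a Schwarzschild black hole
background. \emph{Comm. Math. Phys.} 309 (2012), 51--86.

\bibitem{GK} D.~Gajic and L.~Kehrberger.
Linear and nonlinear late-time tails on dynamical black hole
spacetimes via time integrals. arXiv:2511.23242.

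\bibitem{H} P.~Hintz.
A sharp version of Price's law for wave decay on asymptotically flat
spacetimes. arXiv:2004.01664.

\bibitem{H1} P.~Hintz.
Linear waves on asymptotically flat spacetimes. I. arXiv:2302.14647.

\bibitem{H2} P.~Hintz.
(Non-)Linear waves on asymptotically flat spacetimes. II: trapping,
bound states, nonlinear applications. arXiv:2606.28008.

\bibitem{John} F.~John.
Blow-up of solutions of nonlinear wave equations in three space
dimensions. \emph{Manuscripta Math.} 28 (1979), 235--268.

\bibitem{Kl} S.~Klainerman.
Uniform decay estimates and the Lorentz invariance of the classical
wave equation. \emph{Comm. Pure Appl. Math.} 38 (1985), 321--332.

\bibitem{KS} S.~Klainerman and T.~C. Sideris.
On almost global existence for nonrelativistic wave equations in 3D.
\emph{Comm. Pure Appl. Math.} 49 (1996), 307--321.

\bibitem{KW} S.~Klainerman and X.~Wang.
Decay estimates of wave equations in un-isotropic media.
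arXiv:2508.12049.

\bibitem{LT} H.~Lindblad and M.~Tohaneanu.
The weak null condition on Kerr backgrounds. arXiv:2210.10149.

\bibitem{Looi} S.-Z. Looi.
Pointwise decay for the wave equation on nonstationary spacetimes.
arXiv:2105.02865.

\bibitem{Looi2} S.-Z. Looi.
Integrable pointwise decay for quasilinear waves on black hole
spacetimes. arXiv:2208.05439.

\bibitem{LooiT} S.-Z. Looi and M.~Tohaneanu.
Global existence and pointwise decay for nonlinear waves under the
null condition. arXiv:2204.03626.

\bibitem{LO} J.~Luk and S.-J. Oh.
Late time tail of waves on dynamic asymptotically flat spacetimes of
odd space dimensions. arXiv:2404.02220.

\bibitem{MTT} J.~Metcalfe, D.~Tataru and M.~Tohaneanu.
Price's law on nonstationary space-times.
\emph{Adv. Math.} 230 (2012), 995--1028. arXiv:1104.5437.

\bibitem{Price} R.~H. Price.
Nonspherical perturbations of relativistic gravitational collapse. I.
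Scalar and gravitational perturbations.
\emph{Phys. Rev. D} 5 (1972), 2419--2438.

\bibitem{Tat} D.~Tataru.
Local decay of waves on asymptotically flat stationary space-times.
\emph{Amer. J. Math.} 135 (2013), 361--401.

\bibitem{Toh} M.~Tohaneanu.
Pointwise decay for semilinear wave equations on Kerr spacetimes.
arXiv:2108.04300.

\end{thebibliography}

\end{document}
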